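\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother

\title{Supercuspidal representations from $\FF_q$-stable characters:\\ a direct proof}
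\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fam's theorem that an $\FF_q$-stable character of the pro-unipotent radical of a parahoric subgroup compactly induces to a finite direct sum of irreducible supercuspidal representations. The only input, beyond the first properties of the subgroups involved, is the affine Bruhat decomposition. The proof works at every depth and bounds explicitly the support of each vector.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a non-archimedean local field, $\cO_k$ is its ring of integers, $\varpi$ is a uniformiser, and the residue field $\FF_q$ has characteristic $p$. The group $G$ is split and simple over $k$, of any isogeny type. For a point $x$ of its building, $G(k)_{x,r}$ denotes the Moy--Prasad filtration and $G(k)_{x,+}$ the pro-unipotent radical of the parahoric subgroup $G(k)_{x,0}$. We are concerned with a criterion for a character of $G(k)_{x,+}$ to induce to supercuspidal representations of $G(k)$.

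Gross--Reeder \cite{GR10} found such a criterion when $x$ is the barycentre of an alcove. Reeder--Yu \cite{RY14} allowed other points, and required the character to come from a functional on the top graded piece of $G(k)_{x,+}$ that is stable in the sense of invariant theory. Gastineau \cite{Gas20} went on to study all characters that are trivial on $G(k)_{x,1}$. Fam \cite{Fam26} described the abelianisation $V(x)$ of $G(k)_{x,+}/G(k)_{x,1}$, which can be larger than the top graded piece when $p\leq 3$. He introduced $\FF_q$-stability, a rational form of the Hilbert--Mumford condition, and proved that it is a sufficient criterion for functionals on $V(x)$ \cite[Theorem 3.3.7]{Fam26}. This yields epipelagic representations not obtained by Reeder--Yu.

Fam's proof uses Mackey theory and the affine Bruhat decomposition to relate fixed vectors to the points of an Iwahori--Weyl orbit lying in certain real polyhedra. A continuity argument on the unit sphere shows that the polyhedra are compact, and discreteness of the orbit gives admissibility. A theorem of Bushnell \cite[Theorem 1]{Bus90} then supplies the decomposition. General theory offers two other routes. One may show by Mackey's formula that the proper Jacquet modules vanish, as Lapid--Shusterman do for other characters in \cite[Proposition 2.10]{LS26}, and then appeal to Harish-Chandra's theorem \cite[VI.2.1]{Ren10} and the splitting of supercuspidal representations. Or one may combine Bushnell's theorem with the criterion of Nie \cite[Proposition 10.2]{Nie26}, which characterises admissibility of compact induction from the stabiliser of a point by the absence of vectors fixed by its intersections with unipotent radicals.

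The proof given here uses none of these results, and it needs neither Mackey theory nor convex geometry. After fixing notation in Section 2, we prove the following in Section 3.

\begin{mainthm}[Theorem \ref{thm:main}]
Let $\sigma$ be a smooth character of $G(k)_{x,+}$ that is $\FF_q$-stable. Then $\ind_{G(k)_{x,+}}^{G(k)}\sigma$ is the direct sum of finitely many irreducible representations, all of them supercuspidal.
\end{mainthm}

Fam's theorem is the case in which $\sigma$ comes from a functional on $V(x)$. The idea is as follows. The relevant double cosets are indexed by cocharacters $\gamma$, and we apply stability to the edges of a Weyl chamber containing $\gamma$. Each edge bounds one simple root on $\gamma$, so $\gamma$ lies in an explicit finite box. Orthogonal complements do the rest.

Section 4 contains two illustrations:
\begin{itemize}
\item For $G=\SL_2$, the bound on $\gamma$ is attained.
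\item For $G=\Sp_4$ and $q=2$, the theorem applies to a character found by Gastineau.
\end{itemize}

\subsection{Acknowledgements}

The theorem and its hypothesis are Fam's, as is the plan of deducing admissibility from the affine Bruhat decomposition. Contracting unipotent elements along fundamental coweights is the device behind the usual proof of Harish-Chandra's theorem; see \cite[Section 5]{Cas} and \cite[VI.2.1]{Ren10}. The principle that a vanishing condition on unipotent elements forces compact support in an induced representation goes back to Mautner \cite{Mau64}, and Nie's criterion is a general form of it. Lemma \ref{lem:unitary} is a special case of Bushnell's theorem, which we prove by the standard argument for unitary admissible representations (compare \cite[Section 2]{Cas}). Our contribution is to apply these classical ideas directly to the definition of $\FF_q$-stability.

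\subsection{Notation and Conventions}

Representations are smooth and complex. The centre of $G(k)$ is finite, so an irreducible representation is supercuspidal when its matrix coefficients have compact support. For a cocharacter $\gamma$ we write $\varpi^\gamma=\gamma(\varpi)$.

\section{Parahoric subgroups and their stable characters}

This section sets out the structure theory that we use and states the stability condition.

\subsection{Background from Bruhat--Tits theory}

Fix a split maximal torus $T$ with normaliser $N$, Weyl group $W$ and root system $\Phi$ of rank $\ell$. Fix also a Chevalley system $u_\alpha:\GG_a\to G$, $\alpha\in\Phi$. It identifies the apartment of $T$ with $X_*(T)\otimes\RR$, with a hyperspecial point $x_0$ as origin. An affine root $\psi=\alpha+n$, with $\alpha\in\Phi$ and $n\in\ZZ$, has gradient $\dot\psi=\alpha$ and root group $U_\psi=u_\alpha(\varpi^n\cO_k)$. Let $\cC$ be the alcove on which the positive roots, for some fixed ordering, take values in $(0,1)$. Every point of the building is conjugate to a point of $\overline{\cC}$, and as in \cite{Fam26} we take $x\in\overline{\cC}$. We abbreviate
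$$P=G(k)_{x,0},\qquad J=G(k)_{x,+},\qquad K_m=G(k)_{x_0,m}\quad(m=0,1,2,\dots).$$
These are compact open subgroups. The group $J$ is normal in $P$ and contains $U_\psi$ whenever $\psi(x)>0$. The $K_m$ are the principal congruence subgroups of $K_0=G(\cO_k)$. They are normal in $K_0$ and form a basis of neighbourhoods of $1$, and $K_m$ contains every $u_\alpha(\varpi^m\cO_k)$.

If $\psi=\alpha+n$ is positive at $x$, then $n\geq 0$, because $\alpha(x)\leq 1$. Since $\varpi^{\gamma}u_\alpha(a)\varpi^{-\gamma}=u_\alpha(\varpi^{\pair{\alpha}{\gamma}}a)$ for $\gamma\in X_*(T)$, it follows that
\begin{equation}\label{eqn:contract}
\varpi^{\gamma}U_\psi\varpi^{-\gamma}\subset K_m\qquad\text{whenever }\psi(x)>0\text{ and }\pair{\dot\psi}{\gamma}\geq m.
\end{equation}

The one theorem that we quote is the affine Bruhat decomposition $G(k)=\cI N(k)\cI$, where $\cI$ is the Iwahori subgroup of $\cC$ (\cite{IM65}, \cite[3.3.1]{Tit79}). We have $\cI\subset P\cap K_0$, as $x$ and $x_0$ lie in $\overline{\cC}$. Moreover, $T(k)=\varpi^{X_*(T)}T(\cO_k)$ and each element of $W$ has a representative in $K_0$. Hence
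\begin{equation}\label{eqn:bruhat}
G(k)=\bigcup_{\gamma\in X_*(T)}P\,\varpi^{-\gamma}K_0.
\end{equation}

\subsection{The stability condition}

\begin{defn}\label{def:stable}
A smooth character $\sigma:J\to\CC^\times$ is \emph{$\FF_q$-stable} if, for every $b\in P$ and every nonzero $\omega\in X_*(T)$, there are an affine root $\psi$ and an element $u\in U_\psi$ such that
$$\psi(x)>0,\qquad \pair{\dot\psi}{\omega}>0,\qquad \sigma(bub^{-1})\neq 1.$$
\end{defn}

\begin{rem}\label{rem:compare}
This is \cite[Definition 3.3.1]{Fam26}, stated for characters. There one fixes a nontrivial character $\chi$ of $\FF_q$, and attaches to $\lambda\in V(x)^\vee$ the inflation $\chi_\lambda$ of $\chi\circ\lambda$ to $J$. The support of $\lambda$ consists of the $\psi$ with $\psi(x)>0$ and $\chi_\lambda(U_\psi)\neq 1$. Stability of $\lambda$ means that, for every $g\in P/J$ and every nonzero $\omega\in X_*(T)$, some $\psi$ in the support of $g\cdot\lambda$ has $\pair{\dot\psi}{\omega}>0$. If $b\in P$ lifts $g^{-1}$, then $\chi_{g\cdot\lambda}(u)=\chi_\lambda(bub^{-1})$. So $\lambda$ is $\FF_q$-stable exactly when $\chi_\lambda$ is.
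\end{rem}

\section{Compact induction of stable characters}

Fix a smooth character $\sigma$ of $J$. The space $\Sigma$ of $\ind_J^{G(k)}\sigma$ consists of the compactly supported functions $f:G(k)\to\CC$ with $f(jg)=\sigma(j)f(g)$ for $j\in J$, and $G(k)$ acts by right translation. It is generated by the function $f_0$ that equals $\sigma$ on $J$ and vanishes elsewhere. As $|\sigma|=1$, it carries the invariant inner product
$$(f,h)=\sum_{y\in J\backslash G(k)}f(y)\overline{h(y)}.$$

\subsection{Generalities on orthogonal complements}

\begin{lemma}\label{lem:unitary}
If $\Sigma^{K_m}$ is finite-dimensional for all $m\geq 1$, then $\Sigma$ is a finite direct sum of irreducible supercuspidal representations.
\end{lemma}

\begin{proof}
Let $E\subset\Sigma$ be a subrepresentation. We claim that every smooth linear form $\mu$ on $E$ equals $(\,\cdot\,,h)$ for some $h\in E$. Say $\mu$ is $K_m$-invariant. By finite-dimensionality, some $h\in E^{K_m}$ represents $\mu$ on $E^{K_m}$. Both $\mu$ and $(\,\cdot\,,h)$ are unchanged when the argument is averaged over $K_m$, so they agree on $E$.

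Applied to $\mu=(\,\cdot\,,f)$ for $f\in\Sigma$, the claim gives $h\in E$ with $f-h\in E^\perp$. Thus $\Sigma=E\oplus E^\perp$. Now choose $m$ such that $K_m$ fixes $f_0$. A nonzero direct summand of $\Sigma$ is generated by the projection of $f_0$, so it contains a nonzero $K_m$-fixed vector. A decomposition of $\Sigma$ into nonzero subrepresentations therefore has at most $\dim\Sigma^{K_m}$ terms. In one with the most terms, each term is irreducible, since otherwise it could be split by taking an orthogonal complement.

By the claim again, the matrix coefficients of each term have the form $g\mapsto(g\cdot f,h)$ with $f,h\in\Sigma$. If $f$ and $h$ are supported on compact sets $A$ and $B$, this function vanishes outside $B^{-1}A$.
\end{proof}

\subsection{The support of a fixed vector}

For $m\geq1$, let $\Gamma_m$ be the set of $\gamma\in X_*(T)$ for which there is a base $\Delta$ of $\Phi$ with
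$$0\leq\pair{\beta}{\gamma}<m\quad\text{for all }\beta\in\Delta.$$
There are $|W|$ bases, and $\gamma$ is determined by its values on any one of them, so $|\Gamma_m|\leq|W|\,m^\ell$.

\begin{prop}\label{prop:support}
Suppose that $\sigma$ is $\FF_q$-stable, and let $f\in\Sigma^{K_m}$. Then $f$ vanishes on $P\varpi^{-\gamma}K_0$ for every $\gamma\notin\Gamma_m$.
\end{prop}

\begin{proof}
Let $g=b\varpi^{-\gamma}c$ with $b\in P$ and $c\in K_0$. Choose a base $\Delta$ for which $\gamma$ is dominant. As $\gamma\notin\Gamma_m$, some $\beta\in\Delta$ has $\pair{\beta}{\gamma}\geq m$. Let $\omega\in X_*(T)$ be a positive multiple of the fundamental coweight dual to $\beta$, and let $\psi$ and $u$ be given by Definition \ref{def:stable} for the pair $(b,\omega)$.

Since $\pair{\dot\psi}{\omega}>0$, the root $\dot\psi$ is a sum of elements of $\Delta$ among which $\beta$ occurs. Dominance of $\gamma$ gives
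$$\pair{\dot\psi}{\gamma}\geq\pair{\beta}{\gamma}\geq m.$$
Put $j=bub^{-1}\in J$. By \eqref{eqn:contract}, the element $g^{-1}jg=c^{-1}(\varpi^{\gamma}u\varpi^{-\gamma})c$ lies in $K_m$. Hence
$$\sigma(j)f(g)=f(jg)=f(g\cdot g^{-1}jg)=f(g),$$
and $f(g)=0$ because $\sigma(j)\neq1$.
\end{proof}

\begin{thm}\label{thm:main}
If $\sigma$ is $\FF_q$-stable, then $\ind_{G(k)_{x,+}}^{G(k)}\sigma$ is the direct sum of finitely many irreducible representations, all of them supercuspidal. In particular, this holds for $\sigma=\chi_\lambda$ whenever $\lambda\in V(x)^\vee$ is $\FF_q$-stable.
\end{thm}

\begin{proof}
By \eqref{eqn:bruhat} and Proposition \ref{prop:support}, every $f\in\Sigma^{K_m}$ is supported on the compact set $\bigcup_{\gamma\in\Gamma_m}P\varpi^{-\gamma}K_0$. This set is a finite union of cosets $Jg$, and $f$ is determined on each by one value. So $\Sigma^{K_m}$ is finite-dimensional, and Lemma \ref{lem:unitary} applies. The last assertion follows from Remark \ref{rem:compare}.
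\end{proof}

\begin{rem}\label{rem:edges}
Stability was used only for cocharacters $\omega$ that span an edge of a Weyl chamber. Up to positive scaling there are finitely many of these, so the hypothesis of the theorem may be replaced by a finite list of conditions.
\end{rem}

\section{Examples}

\subsection{$G=\SL_2$}

Let $x$ be the barycentre of $\cC$, let $\alpha$ be the positive root, and let $\chi$ be a nontrivial character of $\FF_q$, inflated to $\cO_k$. The group $J$ consists of the matrices below with $a,d\in1+\varpi\cO_k$ and $r,s\in\cO_k$, and we set
$$\sigma\begin{pmatrix}a&r\\ \varpi s&d\end{pmatrix}=\chi(r+s).$$
This is an affine generic character in the sense of \cite{GR10}. As $P=T(\cO_k)J$, each $P$-conjugate of $\sigma$ is nontrivial on the groups of the affine roots $\alpha+0$ and $1-\alpha$. So $\sigma$ is $\FF_q$-stable.

Take $m\geq2$ and $\gamma=n\alpha^\vee$ with $n\geq0$, so that $\gamma\in\Gamma_m$ exactly when $2n<m$. The elements of $\varpi^{-\gamma}K_m\varpi^{\gamma}$ have upper right entry in $\varpi^{m-2n}\cO_k$ and lower left entry in $\varpi^{m+2n}\cO_k$. When $2n<m$, this group therefore lies in $\ker\sigma$, and the translate of $f_0$ supported on $J\varpi^{-\gamma}$ is fixed by $K_m$. Thus the bound $m$ in Proposition \ref{prop:support} cannot be lowered.

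\subsection{$G=\Sp_4$, $q=2$}

Let $x$ be the barycentre of $\cC$. Then $P=J$, since $T(\FF_2)$ is trivial. Write the roots as $\pm2e_1,\pm2e_2,\pm e_1\pm e_2$. The character of $J$ in \cite[Section 3.2.2]{Gas20} is nontrivial on affine root groups with each of the gradients $\pm2e_1$ and $\pm(e_1+e_2)$.

In the dual coordinates, the edges of the Weyl chambers are spanned by $(\pm1,0)$, $(\pm1,\pm1)$ and $(0,\pm1)$. The first six of these vectors pair positively with one of $\pm2e_1$, and the last two with one of $\pm(e_1+e_2)$. By Theorem \ref{thm:main} and Remark \ref{rem:edges}, the induced representation is a finite direct sum of irreducible supercuspidals. Gastineau's computation of the intertwining shows further that it is irreducible.

\end{document}
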